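\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}

\def\C{\mathbb{C}}
\def\CC{\mathrm{C}}
\def\hC{\widehat{\mathrm{C}}}
\def\H{\mathrm{H}}
\def\L{\mathcal{L}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Sym{\mathrm{Sym}}
\def\SL{\mathrm{SL}}
\def\tr{\mathrm{tr}}
\def\ch{\mathrm{ch}}
\def\g{\mathfrak{g}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\pa{\partial}
\def\pb{\bar\partial}

\title[Algebras of Chern Forms of Homogeneous Vector Bundles]
{Algebras of Chern Forms\\ of Homogeneous Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

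\begin{document}

\begin{abstract}
Postnikov, Shapiro and Shapiro found the Hilbert polynomial of the algebra
generated by the curvature forms of homogeneous hermitian line bundles on $G/B$.
We solve the corresponding problem for homogeneous hermitian holomorphic bundles
of all ranks on an arbitrary flag manifold $G/P$. Their Chern forms span the
algebra of all closed invariant forms of types $(k,k)$, and its Hilbert
polynomial is an explicit sum of squares. On the adjoint variety of any simple
group the irreducible bundles already generate this algebra.
\end{abstract}

\maketitle

\section{Homogeneous Bundles}

We begin with notation and some standard facts about invariant forms and
homogeneous bundles.
\medskip

Let $G$ be a simply connected complex semisimple group, $P=LU$ a parabolic
subgroup with its Levi decomposition, and $X=G/P$. Take a maximal compact
subgroup $K\subset G$ such that $K_L=K\cap P$ is a maximal compact subgroup
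of~$L$. Then $X=K/K_L$. On the level of Lie algebras,
$$
\g=\n^-\oplus\fl\oplus\n,\qquad \p=\fl\oplus\n .
$$
The Killing form $\langle\ ,\ \rangle$ identifies $\n^-$ with $\n^*$. Let
$x\mapsto x^\dagger$ be the antilinear involution of $\g$ equal to $-1$ on the
Lie algebra of~$K$. It reverses brackets, preserves~$\fl$, and exchanges $\n$
and~$\n^-$. A central element of $\fl$ defines the grading
$\n=\n_1\oplus\dots\oplus\n_\ell$ by {\it height}, in which $\n_1$
generates~$\n$. We put $\n_{-j}=\n_j^\dagger$, and extend height to
$\Lambda\n^*$ in the obvious way.

The complexified tangent space at the base point is $\fm=\n^-\oplus\n$, with
$\n^-$ of type $(1,0)$. So the space of $K$-invariant $(p,q)$-forms on $X$ is
$$
\Omega^{p,q}=\bigl(\Lambda^p(\n^-)^*\otimes\Lambda^q\n^*\bigr)^L .
$$
The exterior derivative is the restriction of the derivation $d$ of
$\Lambda\fm^*$ defined by $d\xi(x,y)=-\xi([x,y]_\fm)$ for $\xi\in\fm^*$.

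A homogeneous holomorphic bundle has the form $G\times_PE$ for a
finite-dimensional $P$-module~$E$. We denote the bundle by $E$ too, and the
action of $\p$ by~$\rho$. An {\it invariant metric} on the bundle is the same as
a $K_L$-invariant inner product $h$ on the module. The following formula is
standard; compare~\cite{GS}.

\begin{proposition}\label{pr:curv}
Let $A:\g\to\End(E)$ be the linear map with $A=\rho$ on $\p$ and
$A(y)=\rho(y^\dagger)^*$ for $y\in\n^-$, the adjoint being taken with respect
to~$h$. The curvature $\Theta=\Theta(E,h)$ of the Chern connection is the
invariant $(1,1)$-form with
\begin{equation}\label{eq:curv}
\Theta(x,y)=[A(x),A(y)]-A([x,y]),\qquad x\in\n,\ y\in\n^-.
\end{equation}
\end{proposition}

Indeed, view sections as functions $K\to E$, and let $\vartheta$ be the
Maurer--Cartan form. The connection $d+A(\vartheta)$ is unitary and annihilates
holomorphic sections in the directions of~$\n$. Hence it is the Chern
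connection, and its curvature is~\eqref{eq:curv}.

The forms $\ch_k(E,h)=\frac1{k!}\tr\bigl(\frac{i}{2\pi}\Theta\bigr)^k$ are closed
and lie in $\Omega^{k,k}$. They generate the same algebra as the Chern forms
of $(E,h)$.

If $E$ is completely reducible, that is, if $U$ acts trivially, then
$\Theta=\rho(\Theta_0)$, where $\Theta_0(x,y)=-[x,y]_\fl$. The Chern forms of
these bundles generate the algebra
$$
\CC(X)=\{f(\Theta_0)\mid f\in\Sym(\fl^*)^L\}.
$$
Its component $\CC^k(X)$ of $2k$-forms is spanned by their forms $\ch_k$, since
the polynomials $\tr\,\rho(x)^k$ span $\Sym^k(\fl^*)^L$. By Borel's
theorem~\cite{Bo}, $\CC(X)$ maps onto $\H^*(X,\C)$. Moreover, $f(\Theta_0)$ is
exact if and only if $f$ lies in the ideal $J$ generated by the restrictions of
$G$-invariant polynomials of positive degree. We write $b_k=\dim\H^{2k}(X,\C)$.

\section{Main Results}

When $P$ is a Borel subgroup $B$, the algebra $\CC(X)$ is generated by the
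curvature forms of line bundles. The main theorem of Postnikov, Shapiro and
Shapiro~\cite{PSS} computes its Hilbert polynomial by counting independent sets
of positive roots. We allow an arbitrary parabolic subgroup and arbitrary
homogeneous bundles. Let
$$
\hC(X)=\hC^0(X)\oplus\hC^1(X)\oplus\cdots
$$
be the algebra generated by the Chern forms of all homogeneous holomorphic
bundles on $X$ with invariant metrics. Here $\hC^k(X)$ consists of $2k$-forms.

For an irreducible $L$-module $\mu$, let $m_{\mu,j}$ be its multiplicity in
$\Lambda^j\n^*$. We call $\mu$ {\it solitary\/} if $\sum_jm_{\mu,j}=1$, and
{\it repeated\/} if $\sum_jm_{\mu,j}>1$. Let $Z^k(\n)$ and $B^k(\n)$ be the
spaces of cocycles and coboundaries in the Chevalley--Eilenberg complex
$(\Lambda\n^*,\delta)$.

\begin{theorem}\label{th:main}
For every flag manifold $X=G/P$ and every $k$,
$$
\dim\hC^k(X)=b_k+\sum_{\mu\ \mathrm{repeated}}
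\Bigl(\sum_{j<k}(-1)^jm_{\mu,j}\Bigr)^2=\dim\End_L Z^k(\n).
$$
The exact forms in $\hC^k(X)$ make up a subspace of dimension
$\dim\End_LB^k(\n)$.
\end{theorem}

For $G/B$ this is again a count of sets of roots: $m_{\mu,j}$ is the number of
$j$-element sets of positive roots with sum~$-\mu$. For $\SL_n/B$ it is the
number of tournaments on $\{1,\dots,n\}$ with a given score vector and with $j$
arcs directed from a larger vertex to a smaller one.

The formula comes from a description of the algebra itself, which turns out to
be as large as it could possibly be.

\begin{theorem}\label{th:closed}
The component $\hC^k(X)$ is the space of all closed $K$-invariant $(k,k)$-forms
on~$X$. It is linearly spanned by the forms $\ch_k(E,h)$.
\end{theorem}

The algebra of~\cite{PSS} is spanned by the pullbacks of powers of Fubini--Study
forms under equivariant maps from $G/B$ to projective spaces. To obtain $\hC(X)$
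it suffices to replace projective spaces by Grassmannians.

\begin{theorem}\label{th:Gr}
Let $V$ range over finite-dimensional $G$-modules with $K$-invariant inner
products. Then $\hC(X)$ is spanned by the pullbacks of $\mathrm{U}(V)$-invariant
forms under $G$-equivariant holomorphic maps from $X$ to Grassmannians of~$V$.
\end{theorem}

Our results also determine the subalgebra $\CC(X)$ for one flag manifold of each
simple type. Let $G$ be simple of rank at least~$2$, with highest root~$\theta$.
Its {\it adjoint variety\/} is $G/P$, where $P$ is the stabilizer of the line
$\g_\theta$. It has odd dimension $2r+1$.

\begin{theorem}\label{th:adjoint}
{\rm (a)} If $X$ is an adjoint variety, then $\CC(X)=\hC(X)$, and the Hilbert
polynomial of this algebra is
$$
\sum_{k}b_kq^k+\sum_{j=0}^{r-1}b_j\,(q^{j+2}+q^{j+4}+\dots+q^{2r-j}).
$$
{\rm (b)} Let $G$ be simple and $P$ maximal. Then $\CC(X)=\hC(X)$ if and only if
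$\n$ is abelian or $X$ is the adjoint variety.
\end{theorem}

\begin{example}{\rm
The adjoint variety of $\SL_3$ is $\SL_3/B$, and Theorem~\ref{th:adjoint} gives
the Hilbert function $1,2,3,1$ found in~\cite{SS}. For $G_2$ it gives
$1,1,2,2,2,1$.

For $\SL_4/B$ there are $14$ repeated weights. Their polynomials
$\sum_jm_{\mu,j}s^j$, divided by $1+s$, are $s,\,s^2,\,s^3,\,s^4,\,s^2+s^3$ (twice
each) and $s+s^2,\,s^3+s^4,\,2s^2,\,2s^3$ (once each). The Hilbert functions are
$$
\begin{array}{l|rrrrrrr}
\H^*(X)&1&3&5&6&5&3&1\\
\CC(X)&1&3&6&10&11&6&1\\
\hC(X)&1&3&8&15&14&6&1
\end{array}
$$
where the middle row is taken from the theorem of~\cite{PSS}.
}\end{example}

\section{Variation of the Metric and Proof of Theorems~\ref{th:closed}
and~\ref{th:Gr}}

The first variation of $\ch_{k+1}(E,h)$ with respect to $h$ involves the forms
\begin{equation}\label{eq:forms}
\tr\bigl(u\,\Theta(E,h)^k\bigr)\in\Omega^{k,k},\qquad u\in\End_L(E).
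\end{equation}
Let $T^k$ be their linear span, taken over all $E$, $h$ and~$u$. The main step is
the following statement.

\begin{proposition}\label{pr:span}
For every $k$ we have $T^k=\Omega^{k,k}$.
\end{proposition}

In Proposition~\ref{pr:curv} the action of $\n^-$ is determined by that of~$\n$.
We first show that this constraint can be dropped. By a {\it double module\/} we
mean a finite-dimensional $L$-module $M$ with two $L$-equivariant Lie algebra
homomorphisms $\n\to\End(M)$ and $\n^-\to\End(M)$. No relation between the two is
required. Together with the action of $\fl$ they form a linear map
$a:\g\to\End(M)$, whose restrictions to $\fl\oplus\n$ and $\fl\oplus\n^-$ are
homomorphisms. Define an $\End(M)$-valued $(1,1)$-form $F$ by
$$
F(x,y)=[a(x),a(y)]-a([x,y]),\qquad x\in\n,\ y\in\n^-.
$$

\begin{lemma}\label{le:double}
If $M$ is a double module and $u\in\End_L(M)$, then $\tr(uF^k)\in T^k$.
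\end{lemma}

\proof
Fix a $K_L$-invariant inner product on~$M$. The formulas
$$
\rho_1(x)=a(x),\qquad \rho_2(x)=a(x^\dagger)^*,\qquad x\in\p,
$$
define two representations of~$\p$. On $\fl$ both agree with the given action.
In both, $\n$ acts nilpotently, because it raises the eigenvalues of the grading
element. So they integrate to $P$-modules $M_1$ and $M_2$, each equal to $M$ as
an $L$-module. Let $E=M_1\oplus M_2$, with the action $\rho=\rho_1\oplus\rho_2$
and the direct sum inner product~$h_0$. Adjoints below refer to~$h_0$.

For $g\in\Aut_L(E)$ put $A_g=\rho$ on $\p$ and $A_g(y)=g^{-1}\rho(y^\dagger)^*g$
for $y\in\n^-$. Define $\Theta_g$ by substituting $A_g$ in~\eqref{eq:curv}. If $g$
is self-adjoint and positive, then $\Theta_g$ is the curvature of the invariant
metric $h(v,w)=h_0(gv,w)$. For such $g$, therefore,
\begin{equation}\label{eq:g}
\tr\bigl((u\oplus0)\,\Theta_g^k\bigr)\in T^k .
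\end{equation}
The left-hand side is a regular function of $g\in\Aut_L(E)$. The positive
elements form an open subset of a real form of $\End_L(E)$, so they are Zariski
dense. Since $T^k$ is a linear subspace, \eqref{eq:g} holds for all~$g$.

Now let $g$ exchange the two copies of~$M$. Then
$A_g(y)=\rho_2(y^\dagger)^*\oplus\rho_1(y^\dagger)^*$, and
$\rho_2(y^\dagger)^*=a(y)$. Thus $A_g$ is block diagonal with first block~$a$,
and the left-hand side of~\eqref{eq:g} equals $\tr(uF^k)$.
\endproof

\proofof{Proposition~\ref{pr:span}}
Let $\mathcal F$ be the free product of the enveloping algebras
$\mathcal U(\n)$ and $\mathcal U(\n^-)$. If $I$ and $I^-$ are their augmentation
ideals, then $\mathcal F$ is the direct sum of the alternating tensor products
\begin{equation}\label{eq:words}
\C,\quad I,\quad I^-,\quad I\otimes I^-,\quad I^-\otimes I,\quad
I\otimes I^-\otimes I,\quad\dots
\end{equation}
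We call the number of factors the {\it length\/} of a summand. The group $L$ acts
on $\mathcal F$ by automorphisms and preserves each summand.

Grade $\mathcal F$ by giving both $\n_j$ and $\n_{-j}$ degree~$j$. Let $M$ be its
quotient by the ideal of elements of degree greater than $2k\ell$. Then $M$ is
finite-dimensional and inherits the decomposition~\eqref{eq:words}. Left
multiplication by $\n$ and $\n^-$ makes it a double module. The subspace
$W=(\n\otimes\n^-)^{\otimes k}$ of $(I\otimes I^-)^{\otimes k}$ embeds in~$M$.

Given $\eta\in\Omega^{k,k}$, define an $L$-invariant functional on $W$ by
$$
\lambda(x_1y_1\cdots x_ky_k)=\eta(x_1,y_1,\dots,x_k,y_k),\qquad
x_i\in\n,\ y_i\in\n^-.
$$
Since $L$ is reductive, $\lambda$ extends to an invariant functional on $M$ that
vanishes on all summands other than the image of $(I\otimes I^-)^{\otimes k}$.
Define $u\in\End_L(M)$ by $u(v)=\lambda(v)\cdot1$. Then
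$\tr(uS)=\lambda(S\cdot1)$ for every $S\in\End(M)$.

Expand $F(x_1,y_1)\cdots F(x_k,y_k)\cdot1$. Each operator $a(z)$, $z\in\g$,
increases length by at most one. Hence $\lambda$ kills every term that contains
some $a([x_i,y_i])$. The remaining terms are, up to sign, products of $2k$
letters from $\n$ and~$\n^-$. Such a product has smaller length unless its
letters alternate. The only alternating product that starts in $\n$ is
$x_1y_1\cdots x_ky_k$, and it occurs with coefficient~$1$. Therefore
$$
\tr\bigl(u\,F(x_1,y_1)\cdots F(x_k,y_k)\bigr)=\eta(x_1,y_1,\dots,x_k,y_k).
$$
Choose bases $e_\alpha$ of $\n$ and $f_\beta$ of $\n^-$, with dual bases
$e^\alpha$ and $f^\beta$. Then $F=\sum F(e_\alpha,f_\beta)\,e^\alpha\wedge f^\beta$,
and so
$$
\tr(uF^k)=\sum\eta(e_{\alpha_1},f_{\beta_1},\dots,e_{\alpha_k},f_{\beta_k})\,
e^{\alpha_1}\wedge f^{\beta_1}\wedge\dots\wedge e^{\alpha_k}\wedge f^{\beta_k}
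=(k!)^2\,\eta .
$$
By Lemma~\ref{le:double}, $\eta\in T^k$.
\endproof

\proofof{Theorem~\ref{th:closed}}
Let $S^k$ be the span of the forms $\ch_k(E,h)$, and let $N^k$ be the space of
closed forms in $\Omega^{k,k}$. Then
$\CC^k(X)\subset S^k\subset\hC^k(X)\subset N^k$. We must show that
$N^k\subset S^k$, which is clear for $k=0$.

Let $k\ge1$. For a self-adjoint $u\in\End_L(E)$, the metrics
$h_t(v,w)=h(e^{tu}v,w)$ are invariant. The variation formula of Bott and
Chern~\cite{BC} says that
$$
\frac{d}{dt}\Big|_{t=0}\tr\,\Theta(E,h_t)^k
=k\,\pb\pa\,\tr\bigl(u\,\Theta(E,h)^{k-1}\bigr).
$$
The left-hand side lies in the finite-dimensional space $S^k$, and the
self-adjoint elements span $\End_L(E)$. So Proposition~\ref{pr:span} gives
$\pa\pb\,\Omega^{k-1,k-1}\subset S^k$.

By Borel's theorem, any form in $N^k$ differs from an element of $\CC^k(X)$ by an
exact form. As $X$ is compact K\"ahler, this exact form equals $\pa\pb\eta$ for a
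$(k-1,k-1)$-form~$\eta$. Averaging over $K$ makes $\eta$ invariant. Hence
$S^k=\hC^k(X)=N^k$, and moreover
\begin{equation}\label{eq:sum}
\hC^k(X)=\CC^k(X)+\pa\pb\,\Omega^{k-1,k-1},
\end{equation}
where the second summand is precisely the subspace of exact forms.
\endproof

To prove Theorem~\ref{th:Gr}, fix a very ample homogeneous line bundle $\L$ with
an invariant metric. For a homogeneous bundle $E$ put
$V_m=\H^0(X,E\otimes\L^m)$. If $m$ is large, $V_m$ generates $E\otimes\L^m$, and
each $K$-invariant inner product on $V_m$ induces an invariant quotient metric on
$E\otimes\L^m$.

\begin{lemma}\label{le:quot}
For all large $m$, these quotient metrics fill a set with nonempty interior in
the cone of invariant metrics on $E\otimes\L^m$.
\end{lemma}

\proof
The metric of $\L$ trivializes $\L\otimes\overline\L$. So evaluation gives a
$K$-equivariant map $\varepsilon_m$ from $V_m\otimes\overline V_m$ to the
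continuous sections of $E\otimes\overline E$. If $t_i$ is an orthonormal basis of
$\H^0(X,\L)$ for an invariant inner product, then $\sum t_i\bar t_i$ is a positive
constant. Hence the images of the $\varepsilon_m$ increase with~$m$.

Their union spans every fibre, and it is a module over the algebra generated by
the functions $t_i\bar t_j$. This algebra is dense in the continuous functions by
the Stone--Weierstrass theorem. So the union is dense in the continuous sections.
Averaging over $K$, we see that for large $m$ the map $\varepsilon_m$ sends the
invariants onto the finite-dimensional space $(E\otimes\overline E)^{K_L}$. It
then sends hermitian invariants onto hermitian invariants, and is an open map
between these real vector spaces.

Finally, an inner product on $V_m$ with orthonormal basis $s_i$ corresponds to
the positive element $\sum s_i\otimes\bar s_i$. The image of this element under
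$\varepsilon_m$ is the inverse of the quotient metric.
\endproof

\proofof{Theorem~\ref{th:Gr}}
Let $D^k$ be the span of the pulled back $2k$-forms. Invariant forms on a
Grassmannian are closed and are sums of forms of types $(k,k)$. So
$D^k\subset\hC^k(X)$ by Theorem~\ref{th:closed}.

The bundle $E\otimes\L^m$ with a quotient metric is the pullback of the universal
quotient bundle under an equivariant map to a Grassmannian of~$V_m$. So its form
$\ch_k$ lies in~$D^k$. This form depends real-analytically on the metric, and the
cone of invariant metrics is connected. By Lemma~\ref{le:quot}, for every
invariant $h$ and all large $m$ we get
$$
\sum_{j=0}^k\frac{m^j}{j!}\,c_1(\L)^j\wedge\ch_{k-j}(E,h)\in D^k .
$$
The constant term of this polynomial in $m$ is $\ch_k(E,h)$. Thus
$\ch_k(E,h)\in D^k$, and these forms span $\hC^k(X)$.
\endproof

\section{Proof of Theorems~\ref{th:main} and~\ref{th:adjoint}}

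Let $c_{p,q}$ be the rank of $\pa\pb$ on $\Omega^{p,q}$. By~\eqref{eq:sum}, the
exact forms in $\hC^k(X)$ have dimension $c_{k-1,k-1}$, and
$\dim\hC^k(X)=b_k+c_{k-1,k-1}$. The next lemma is the invariant version of a
decomposition from~\cite{DGMS}.

\begin{lemma}\label{le:squares}
We have
$$
\sum_{p,q}\dim\Omega^{p,q}\,s^pt^q
=\sum_kb_k(st)^k+(1+s)(1+t)\sum_{p,q}c_{p,q}\,s^pt^q .
$$
\end{lemma}

\proof
Choose a $K$-invariant K\"ahler metric. The harmonic forms are invariant, because
$K$ is connected, and they have types $(k,k)$. They contribute the first sum. On
their orthogonal complement $\Omega'$ in $\bigoplus\Omega^{p,q}$ the Laplacian
$\square=\square_\pa=\square_{\pb}$ is invertible. By the K\"ahler identities,
$\pa$, $\pb$, $\pa^*\square^{-1}$ and $\pb^*\square^{-1}$ satisfy the canonical
anticommutation relations of two creation and two annihilation operators. Hence
$$
\Omega'=Q\oplus\pa Q\oplus\pb Q\oplus\pa\pb Q,\qquad
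Q=\Omega'\cap\ker\pa^*\cap\ker\pb^*,
$$
and $\pa$, $\pb$ and $\pa\pb$ are injective on~$Q$. In particular,
$\dim Q^{p,q}=c_{p,q}$, and the formula follows.
\endproof

We use Kostant's theorem~\cite[Theorem~5.14]{Ko} in the following form:
$\H^k(\n)$ is a sum of $b_k$ irreducible $L$-modules, each of which has
multiplicity one in the whole of $\Lambda\n^*$. Conversely, a solitary module
must survive in cohomology. So the constituents of $\H^*(\n)$ are exactly the
solitary modules.

\proofof{Theorem~\ref{th:main}}
Put $m_\mu(s)=\sum_jm_{\mu,j}s^j$. Since $\n^-\cong\n^*$,
$$
\sum_{p,q}\dim\Omega^{p,q}\,s^pt^q=\sum_\mu m_\mu(s)\,m_\mu(t).
$$
The solitary modules contribute $\sum_kb_k(st)^k$.

If $\mu$ is repeated, its isotypic subcomplex of $\Lambda\n^*$ is exact. Let
$z_{\mu,j}$ be its multiplicity in $Z^j(\n)$, which is also its multiplicity in
$B^j(\n)$. Then $z_{\mu,0}=0$ and $m_{\mu,j}=z_{\mu,j}+z_{\mu,j+1}$. Hence
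$$
m_\mu(s)=(1+s)\sum_jz_{\mu,j+1}s^j,\qquad
z_{\mu,k}=\Bigl|\sum_{j<k}(-1)^jm_{\mu,j}\Bigr|.
$$
Comparison with Lemma~\ref{le:squares} gives
$$
c_{k-1,k-1}=\sum_{\mu\ \mathrm{repeated}}z_{\mu,k}^2=\dim\End_LB^k(\n).
$$
The module $Z^k(\n)$ is the sum of $B^k(\n)$ and $b_k$ distinct solitary modules.
So $\dim\End_LZ^k(\n)=b_k+c_{k-1,k-1}$, as required.
\endproof

\proofof{Theorem~\ref{th:adjoint}}
(a) Here $\n=\n_1\oplus\g_\theta$ is a Heisenberg algebra and $\dim\n_1=2r$. Let
$e^{\pm\theta}\in\fm^*$ be the coordinates along $\g_{\pm\theta}$, and put
$\phi=e^\theta\wedge e^{-\theta}\in\Omega^{1,1}$. The forms
$\omega^\pm=de^{\pm\theta}$ are symplectic forms on $\n_{\pm1}$. Put
$$
R^k=\bigl(\Lambda^k\n_{-1}^*\otimes\Lambda^k\n_1^*\bigr)^L,\qquad
Y_\pm^j=\{\xi\in\Lambda^j\n_{\pm1}^*\mid\omega^\pm\wedge\xi=0\}.
$$
The $L$-modules $Y^j_+$ and $Y^j_-$ are complex conjugate as $K_L$-modules, hence
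dual. Comparing heights, we find that $\Omega^{k,k}=R^k\oplus\phi R^{k-1}$.

We claim that the projection $\hC^k(X)\to R^k$ is onto. We have
$Z^k(\n)=\Lambda^k\n_1^*\oplus(e^\theta\wedge Y_+^{k-1})$, and the two summands
have different heights. By Theorem~\ref{th:main},
$$
\dim\hC^k(X)=\dim R^k+\dim\End_LY_+^{k-1}.
$$
The kernel of the projection consists of the closed forms $\phi\beta$ with
$\beta\in R^{k-1}$. For $\xi\in\n_{\pm1}^*$, every term of $d\xi$ contains
$e^\theta$ or $e^{-\theta}$. Hence $\phi\wedge d\beta=0$, and
$$
d(\phi\beta)=(\omega^+\wedge e^{-\theta}-e^\theta\wedge\omega^-)\wedge\beta .
$$
This vanishes only if $\beta\in(Y_-^{k-1}\otimes Y_+^{k-1})^L$. So the kernel has
dimension at most $\dim\End_LY_+^{k-1}$, and the claim follows.

Since $\phi^2=0$, the claim gives $\Omega^{k,k}=\hC^k(X)+\phi\,\hC^{k-1}(X)$.
Now~\eqref{eq:sum} becomes
\begin{equation}\label{eq:ind}
\hC^{k+1}(X)=\CC^{k+1}(X)+\pa\pb\phi\wedge\hC^{k-1}(X).
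\end{equation}
In particular, every exact form in $\hC^2(X)$ is a multiple of $\pa\pb\phi$. One
such form is $\langle\Theta_0,\Theta_0\rangle\in\CC^2(X)$, because the Killing
form is $G$-invariant. Its value on $x,x'\in\n_1$ and $y,y'\in\n_{-1}$ is, up to
a nonzero constant,
$$
\langle[x,y],[x',y']\rangle-\langle[x,y'],[x',y]\rangle
=\langle[x,x'],[y,y']\rangle ,
$$
by the Jacobi identity. This is not identically zero. Hence
$\pa\pb\phi\in\CC^2(X)$, and induction in~\eqref{eq:ind} gives $\hC(X)=\CC(X)$.

It remains to compute $\dim\End_LB^k(\n)$. Write $\omega=\omega^+$, and let
$\Pi^j\subset\Lambda^j\n_1^*$, $0\le j\le r$, be the space of primitive forms. By
the Lefschetz decomposition, $\Pi^j\cong\H^j(\n)$ and
$$
B^k(\n)=\omega\wedge\Lambda^{k-2}\n_1^*
=\bigoplus_{j+2i=k,\ 1\le i\le r-j}\omega^i\Pi^j .
$$
Each $\omega^i\Pi^j$ is the twist of $\Pi^j$ by a character, so it is a sum of
$b_j$ distinct irreducible modules. Suppose that two summands $\omega^i\Pi^j$ and
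$\omega^{i'}\Pi^{j'}$, with $i<i'$, had a common constituent. Then so would
$\Pi^j$ and $\omega^{i'-i}\Pi^{j'}$. This is impossible, since the constituents
of $\Pi^j$ are solitary. Thus $\dim\End_LB^k(\n)$ is the sum of the $b_j$ over
the displayed range, which is the stated formula.

\smallskip
(b) If $\n$ is abelian, then $\delta=0$. So $\hC(X)$ has no nonzero exact forms,
and $\hC(X)=\CC(X)$ by~\eqref{eq:sum}.

Suppose that $\ell\ge2$ and $\hC(X)=\CC(X)$. As $P$ is maximal, $G$ is not of
type~$A$. So $G$ has no cubic invariant, and the components of $J$ in degrees $2$
and $3$ are one-dimensional. By Theorem~\ref{th:main}, both $\End_LB^2(\n)$ and
$\End_LB^3(\n)$ have dimension at most one.

The map $\delta$ is injective on $\n_j^*$ for $j\ge2$. If $\ell\ge3$, then
$B^2(\n)$ has nonzero components of heights $2$ and $3$, a contradiction. So
$\ell=2$. If $\dim\n_2\ge2$, then $\dim\n_1\ge3$. In this case
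$\delta(\n_1^*\wedge\n_2^*)$ and $\delta(\Lambda^2\n_2^*)$ are nonzero components
of $B^3(\n)$ of heights $3$ and $4$, again a contradiction. Therefore
$\n_2=\g_\theta$, and the maximal subgroup $P$ is the stabilizer of this line.
\endproof

\section{Remarks and Open Problems}

The study of $\CC(\SL_n/B)$ goes back to a question of Arnold~\cite{Ar} and was
begun in~\cite{SS}. The combinatorial side of~\cite{PSS}, which concerns line
bundles, was developed further in~\cite{Wa,AP,HR}. In~\cite{SS} it is suggested
that invariant hermitian bundles on $\SL_n/B$ might have characteristic classes
with values in $\CC(X)$. Theorem~\ref{th:closed} identifies the algebra in which
their Chern forms take values, and it equals $\CC(X)$ only for $n\le3$. Indeed,
$\dim\hC^2(X)=b_2+\binom{n-1}2$, while $\dim\CC^2(X)\le b_2+1$.

Tamvakis~\cite{Ta} computed the Bott--Chern forms of the tautological filtration
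on type~$A$ flag manifolds in terms of invariant forms. Pingali and
Takhtajan~\cite{PT}, following Simons and Sullivan~\cite{SiSu}, proved that every
real $\pa\pb$-exact $(k,k)$-form on a complex manifold is a difference of Chern
character forms of two metrics on a trivial bundle. Theorem~\ref{th:closed} is an
equivariant counterpart of their result. Their metrics are built from auxiliary
functions on the manifold and are not invariant. Here that role is taken by the
free product in Proposition~\ref{pr:span}. Lemma~\ref{le:quot} is an elementary
invariant case of a known principle on metrics of highly twisted bundles;
compare~\cite{CD}.

The problem of extending~\cite{PSS} to $G/P$ can also be read as asking for the
Hilbert polynomial of the subalgebra $\CC(X)$; see \cite[Problem~1]{SS}. We have
not solved that problem for all~$P$. Theorem~\ref{th:adjoint} settles it for
adjoint varieties. In general we can prove the following bound.

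\begin{proposition}
The dimension of $\CC(X)$ is at most the number $\nu$ of non-isomorphic
irreducible $L$-submodules of $\Lambda\n$.
\end{proposition}

\proof
Identify $\fl$ with $\fl^*$. For $x\in\fl$ the two-form
$\langle x,\Theta_0\rangle$ has matrix $-\mathrm{ad}_\n x$. So for
$f\in\Sym^k(\fl)^L$ we have $f(\Theta_0)=0$ if the differential operator $f$
kills all $k\times k$ minors of $\mathrm{ad}_\n x$.

Let $f$ be the symbol of a central element $\zeta\in\mathcal U(\fl)$ of degree
$k$ that annihilates $\Lambda\n$. A $k\times k$ minor of $\mathrm{Ad}_\n g-1$ is
a matrix coefficient of $\Lambda\n$, so $\zeta$ kills it. It vanishes to order at
least $k$ at $g=1$, and its term of order $k$ is the corresponding minor of
$\mathrm{ad}_\n x$. Hence $f(\Theta_0)=0$. Thus $\CC(X)$ is a quotient of the
associated graded algebra of the image of the centre of $\mathcal U(\fl)$ in
$\End(\Lambda\n)$. This image has dimension~$\nu$.
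\endproof

The bound is attained on $\SL_n/B$, by~\cite{PSS} and the equality between the
numbers of forests and of score vectors~\cite{KW}. For $G/B$ of type $B_2$ it
reads $11\le12$. We do not know for which $P$ equality holds. It would also be
interesting to find generators and relations for $\hC(X)$, and the least rank of
bundles needed to generate it.

\end{document}
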